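\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cc}{\mathbf C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\title[Linearization of neighborhoods]{Linearization of neighborhoods of compact complex submanifolds: a short proof of the Gong--Stolovitch theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gong and Stolovitch proved that a formally linearizable neighborhood of a compact complex submanifold is holomorphically linearizable under a small divisor condition of Bruno type. We give a short proof, based on flows of homogeneous vector fields on the normal bundle and on the Schwarz lemma. We show that their condition for unitary normal bundles implies the Bruno condition, so that this case needs no separate convergence proof. We also obtain their vertical linearization theorem, with two hypotheses removed, from one quadratic inequality.
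\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a compact complex submanifold, of dimension $n$ and codimension $d$, of a complex manifold $M$. We identify $C$ with the zero section of its normal bundle $\pi\colon N\to C$. A \emph{full linearization} of the germ $(M,C)$ is a biholomorphism $(N,C)\to(M,C)$ which is the identity on $C$. A \emph{vertical linearization} simplifies only the local equations of $C$, and yields a foliation. In each problem one asks, following Grauert's formal principle, whether a solution in power series along $C$ guarantees a holomorphic one. Gong and Stolovitch \cite{GS} showed that it does, for arbitrary $C$, under small divisor conditions. Our purpose is to prove their theorems by short and elementary arguments.

Cover $C$ by finitely many charts $(z_j,w_j)\colon M_j\to\cc^n\times\cc^d$ in which $U_j:=C\cap M_j$ is given by $w_j=0$. The transition functions are
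\begin{equation}\label{trans}
z_k=\varphi_{kj}(z_j)+\phi^h_{kj}(z_j,w_j),\qquad
w_k=t_{kj}(z_j)w_j+\phi^v_{kj}(z_j,w_j),
\end{equation}
with $\phi^h_{kj}=O(|w_j|)$ and $\phi^v_{kj}=O(|w_j|^2)$. The fiber coordinates $v_j=dw_j$ of $N$ satisfy $v_k=t_{kj}v_j$. We assume that $z_j(U_j)$ is a polydisc $\{|z|<r_0\}$. We fix $0<r_*<r^*<\min(r_0,1)$ such that the sets $U_j^r=\{|z_j|<r\}\subset U_j$ form a covering $\cU^r$ of $C$ for $r\geq r_*$. Nothing is assumed about the way these sets intersect.

The small divisors are bounds for the coboundary operator $(\delta u)_{kj}=u_j-u_k$. For a cochain on $\cU^r$, let $|\cdot|_r$ be the largest sup-norm of its components. Here a section of $TC\otimes S^mN^*$ or $N\otimes S^mN^*$ over $U_j^r$ or $U_k^r\cap U_j^r$ is written as a homogeneous polynomial in $v_j$, and is measured pointwise in the Fischer norm \eqref{fischer}. Other norms are treated in Remark~\ref{norms}.

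\begin{prop}\label{KD}
Let $E$ be a holomorphic vector bundle on $C$ and let $\tau\geq0$. There are constants $K(E),D(E)\geq1$ such that, for $r_*\leq r'<r\leq r^*$ and $u\in C^0(\cU^r,E)$, one can find $s,s'\in H^0(C,E)$ with
\begin{equation}\label{bounds}
|u-s|_r\leq K(E)|\delta u|_r,\qquad
|u-s'|_{r'}\leq \frac{D(E)}{(r-r')^{\tau}}|\delta u|_r .
\end{equation}
\end{prop}

Two solutions of $\delta u=f$ differ by a global section. Hence \eqref{bounds} restates the bounds of \cite[Proposition~1.1 and \S5.1]{GS}, on a short closed subinterval of the radii allowed there. The second bound goes back to Donin \cite{Do71}. From now on $\tau$ is fixed, and $K(E)$, $D(E)$ denote any admissible constants. Note that $K(E)$ is an admissible value of $D(E)$.

Let $(K_m)_{m\geq2}$ be a sequence of numbers $\geq1$. Put $\eta_1=1$ and
\[
\eta_m=K_m\max\{\eta_{m_1}\cdots\eta_{m_p}\colon 1\leq m_i<m,\ m_1+\dots+m_p\leq m\}.
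\]
We say that $(K_m)$ satisfies the \emph{majorant condition} if $\eta_m\leq L_0L^m$ for some constants $L_0,L$. We say that it satisfies the \emph{Bruno condition} if
\begin{equation}\label{bruno}
\sum_{\nu\geq1}2^{-\nu}\log\max_{m\leq2^\nu}K_m<\infty .
\end{equation}

We call $N$ \emph{flat} if it admits locally constant transition matrices, and \emph{unitary} if the $t_{kj}$ in \eqref{trans} are unitary, hence locally constant. In the unitary case, a vertical linearization is a family of $\cc^d$-valued functions
\begin{equation}\label{vert}
y_j=w_j+O(|w_j|^2)\quad\text{with}\quad y_k=t_{kj}y_j .
\end{equation}
It is \emph{formal} if the $y_j$ are power series in $w_j$ with coefficients holomorphic on $U_j$, and \emph{holomorphic} if they converge near $U_j^{r_*}$. A \emph{formal equivalence} is an isomorphism from the formal completion of $N$ along $C$ to that of $M$ which is the identity on $C$.

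\begin{thm}\label{T:vert}
Let $N$ be unitary, and let $K_m=K(N\otimes S^mN^*)$ satisfy the majorant condition. Suppose that a formal vertical linearization exists, or that $H^1(C,N\otimes S^\ell N^*)=0$ for all $\ell\geq2$. Then a holomorphic vertical linearization exists.
\end{thm}

This is \cite[Theorem~1.2]{GS}, without the assumptions that $TM|_C$ splits and that the groups $H^0(C,N\otimes S^\ell N^*)$ vanish. Results of this kind are due to Ueda \cite{Ue82} for curves in surfaces, and to Koike \cite{Ko20} in higher codimension. The equations $dy_j=0$ are compatible on overlaps, which gives the following.

\begin{cor}
In the situation of Theorem~\ref{T:vert}, $C$ is a leaf of a nonsingular holomorphic foliation defined near $C$.
\end{cor}

For the full linearization, the formal hypothesis is:
\begin{itemize}
\item[(F)] either a formal equivalence exists, or $TM|_C\cong TC\oplus N$ splits holomorphically and $H^1(C,TM|_C\otimes S^\ell N^*)=0$ for all $\ell\geq2$.
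\end{itemize}

\begin{thm}[{\cite[Theorem~1.4]{GS}}]\label{T:unit}
Assume {\rm(F)}. Let $N$ be unitary, and let
\[
K_m=\max\{K(TC\otimes S^mN^*),K(N\otimes S^mN^*)\}
\]
satisfy the majorant condition. Then $(M,C)$ has a full linearization.
\end{thm}

The main theorem allows normal bundles which are not unitary.

\begin{thm}[{\cite[Theorem~1.5]{GS}}]\label{T:main}
Assume {\rm(F)}. Suppose that $N$ is flat or that $H^0(C,TC\otimes S^\ell N^*)=0$ for all $\ell\geq2$. If
\[
D_m=\max\{D(TC\otimes S^mN^*),D(N\otimes S^mN^*)\}
\]
satisfies the Bruno condition, then $(M,C)$ has a full linearization.
\end{thm}

In \cite{GS} the hypothesis is written $\sum2^{-\nu}\log D_*(2^{\nu+1})<\infty$, where
\[
D_*(2m)=1+\max_{2\leq\ell\leq2m}\bigl(1+c_0K(TC\otimes S^{\ell-1}N^*)\bigr)D(N\otimes S^\ell N^*).
\]
We read $D_*$ as it is used there, namely as a bound for both the horizontal and the vertical equation: $c_0>0$ and all $K,D$ are at least $1$. Taking $D=K$ for the bundles $TC\otimes S^mN^*$, we see that this hypothesis implies ours.

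The formal principle for negative normal bundles is due to Grauert \cite{Gr62} and Hironaka--Rossi \cite{HR64}; Griffiths \cite{Gr66} studied positive ones. Small divisors entered with Arnol'd's theorem on elliptic curves \cite{Ar76}, which Ilyashenko and Pyartli \cite{IP79} extended to products. Later work treats tori \cite{GS22}, curves \cite{Og24}, toroidal and Hopf manifolds \cite{SW25}, and finite quotients \cite{Wu26}. For arbitrary $C$ we know of no proofs other than those of \cite{GS}.

As in \cite{GS}, we prove Theorem~\ref{T:main} by doubling the order of approximation and applying the Schwarz lemma along the fibers. This scheme comes from Brjuno \cite{Br71} and R\"ussmann \cite{Ru02}; see also \cite{Be23}. Three changes make it short.
\begin{enumerate}
\item We grade by weight under the dilations of $N$, instead of by degree. The horizontal and vertical equations merge into one, whose solutions differ by global vector fields on $N$. The formal solvability of every step then follows from a one-line identity.
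\item Coordinates are changed by flows. No map has to be inverted by a fixed point argument, and the new transition maps are estimated by the triangle inequality.
\item The induction assumes only that the transition maps are bounded. Their smallness is recovered anew at each step, so there is no recursion between error terms to control.
\end{enumerate}
The nested coverings, transversality arguments and $L^2$ theory of \cite{GS} are not needed. Beyond basic \v Cech cohomology, we use only the Cauchy estimates, the maximum principle, Montel's theorem and the implicit function theorem.

The paper is arranged as follows. Section~\ref{S:formal} contains the formal calculus. Section~\ref{S:vert} proves Theorem~\ref{T:vert} by a condensed form of the majorant method of \cite{Ue82,GS}. Section~\ref{S:unit} shows that the majorant condition implies the Bruno condition, a comparison left open in \cite{GS}; thus Theorem~\ref{T:unit} is a case of Theorem~\ref{T:main}. Section~\ref{S:full}, which is independent of Sections~\ref{S:vert} and~\ref{S:unit}, proves Theorem~\ref{T:main}. The appendix proves Proposition~\ref{KD}.

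Throughout, $A$ denotes a constant which may change from line to line. It depends only on the charts, the metrics and the exponents fixed in advance.

\section{Homogeneous vector fields and formal obstructions}\label{S:formal}

The filtration used below and the description of the obstructions are classical; see \cite{NS60,Gr62,Gr66,Ue82}.

\subsection{Weights}
Let $\lambda_\zeta$ be multiplication by $\zeta$ in the fibers of $N$. For $\ell\geq1$, let $\cT_\ell$ be the sheaf on $C$ of holomorphic vector fields $X$ on $N$ of \emph{weight} $\ell$, that is, with $\lambda_\zeta^*X=\zeta^\ell X$. In a chart, $X=P(z,v)\partial_z+Q(z,v)\partial_v$, where $P$ and $Q$ are homogeneous in $v$ of degrees $\ell$ and $\ell+1$. There is an exact sequence
\begin{equation}\label{exact}
0\longrightarrow N\otimes S^{\ell+1}N^*\longrightarrow\cT_\ell\xrightarrow{\ d\pi\ }TC\otimes S^\ell N^*\longrightarrow0 .
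\end{equation}

For $m\geq1$, let $\cG_m$ be the sheaf of formal automorphisms of $N$ along $C$ of the form
\[
g(z,v)=\bigl(z+O(|v|^m),\ v+O(|v|^{m+1})\bigr).
\]
Read $g-\id$ as a formal vector field in the chart, and let $[g]_m$ be the sum of its terms of weights $m,\dots,2m-1$.

\begin{lemma}\label{L:hom}
The sheaf of groups $\cG_m$ and the map $[\,\cdot\,]_m\colon\cG_m\to\bigoplus_{m\leq\ell<2m}\cT_\ell$ do not depend on the chart. This map is a homomorphism with kernel $\cG_{2m}$, and $[\exp X]_m=X$ for $X\in\bigoplus_{m\leq\ell<2m}\cT_\ell$.
\end{lemma}

\begin{proof}
Let $\cI$ be the ideal of $C$. A field of weight $\ell$ maps $\cI^p$ into $\cI^{p+\ell}$. By Taylor's formula,
\[
h\circ g\equiv h+[g]_mh\pmod{\cI^{p+2m}}\qquad\text{for }h\in\cI^p,\ p\geq0 .
\]
Conversely, this congruence for $h=z$ and $h=v$ implies $g\in\cG_m$ and determines $[g]_m$. This proves independence of the chart. Using the congruence twice gives $[gg']_m=[g]_m+[g']_m$, and the kernel is read off from the definition. Finally, the Lie series $h\circ\exp X=\sum_iX^ih/i!$ converges $\cI$-adically and is congruent to $h+Xh$.
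\end{proof}

\subsection{Formal solutions when the obstructions vanish}

\begin{lemma}\label{L:formal}
{\rm(a)} Under {\rm(F)}, a formal equivalence exists.

{\rm(b)} If $N$ is unitary and $H^1(C,N\otimes S^\ell N^*)=0$ for all $\ell\geq2$, a formal vertical linearization exists.
\end{lemma}

\begin{proof}
The covering $\{U_j\}$ is Stein, so it computes $H^1$.

(a) Assume the second alternative of (F). Choose biholomorphisms $\psi_j$ from $N$ to $M$, defined near $U_j$ and fixing it pointwise, whose differential along $U_j$ is the splitting $TC\oplus N\to TM|_C$. Then $g_{kj}=\psi_k^{-1}\psi_j\in\cG_1$. Suppose that all $g_{kj}$ are in $\cG_m$. By Lemma~\ref{L:hom}, their terms of weight $m$ form a cocycle in $\cT_m$. If it equals $\delta a$, replacing $\psi_j$ by $\psi_j\exp(-a_j)$ puts all $g_{kj}$ in $\cG_{m+1}$. For $m=1$ the cocycle lies in $N\otimes S^2N^*$, since $dg_{kj}=\id$ along $C$; so it is a coboundary. For $m\geq2$ we have $H^1(C,\cT_m)=0$ by \eqref{exact}. The formal limits of the $\psi_j$ agree on overlaps.

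(b) Start from $y_j=w_j$. If all $y_k-t_{kj}y_j$ vanish to order $m\geq2$ along $C$, their leading terms form a cocycle in $N\otimes S^mN^*$. Correcting the $y_j$ by a primitive of it raises the order to $m+1$.
\end{proof}

\section{A weighted norm for the vertical linearization}\label{S:vert}

We prove Theorem~\ref{T:vert}. The (modified) Fischer norm of a homogeneous polynomial on $\cc^d$, with scalar or vector coefficients, is given by
\begin{equation}\label{fischer}
\Bigl|\sum_{|\alpha|=m}c_\alpha v^\alpha\Bigr|^2=\sum_{|\alpha|=m}\frac{\alpha!}{m!}|c_\alpha|^2 .
\end{equation}
It is the Hilbert norm of the corresponding symmetric tensor. Hence it is invariant under unitary changes of $v$, and $|P(v)|\leq|P||v|^m$. Also $|PQ|\leq|P||Q|$, because symmetrization is an orthogonal projection. For unitary $N$, it defines a metric on $N\otimes S^mN^*$ which is independent of the chart.

\subsection{The conjugacy equation}
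By Lemma~\ref{L:formal} there is a formal solution of \eqref{vert}. Following Ueda, we invert it:
\[
w_j=y_j+f_j(z_j,y_j),\qquad f_j=\sum_{m\geq2}f_j^m,\qquad f^m\in C^0(\{U_j\},N\otimes S^mN^*).
\]
Any $s\in H^0(C,N\otimes S^mN^*)$ has constant coefficients in our charts. Indeed, $|s|^2$ is plurisubharmonic, hence locally constant, and so $\partial s=0$. Thus $y_j+s_j(y_j)$ is another solution of \eqref{vert}. Passing to it replaces $f^m$ by $f^m-s$ and leaves the lower terms unchanged. Doing this for $m=2,3,\dots$ in turn, we may assume that
\begin{equation}\label{minimal}
|f^m|_{r^*}\leq K_m|\delta f^m|_{r^*},\qquad m\geq2 .
\end{equation}
Write $(z,y)=(z_j,y_j)$ and $w=y+f_j(z,y)$. Substituting \eqref{trans} in $w_k=t_{kj}y+f_k(z_k,t_{kj}y)$ gives
\begin{equation}\label{conj}
(\delta f)_{kj}=-\phi^v_{kj}(z,w)+\sum_{|\beta|\geq1}\frac1{\beta!}(\partial_z^\beta f_k)(\varphi_{kj}(z),t_{kj}y)\,\phi^h_{kj}(z,w)^\beta ,
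\end{equation}
where $(\delta f)_{kj}=t_{kj}f_j(z,y)-f_k(\varphi_{kj}(z),t_{kj}y)$. The terms of degree at most $m$ on the right involve only $f^2,\dots,f^{m-1}$.

\subsection{Convergence}
Put $K_1=1$ and let $\rho>0$. For a series $F=\sum_{\ell\geq1}F^\ell$ in $y$, with coefficients on $X_{kj}=U_k^{r_*}\cap U_j^{r^*}$, set
\[
\|F\|=\sum_\ell\frac{\rho^\ell}{\eta_\ell}\sup_{X_{kj}}|F^\ell|,\qquad
\|F\|^+=\sum_\ell K_\ell\frac{\rho^\ell}{\eta_\ell}\sup_{X_{kj}}|F^\ell| .
\]
Since $\eta_{a+b}\geq K_{a+b}\eta_a\eta_b$, we have
\begin{equation}\label{gain}
\|FG\|\leq\|FG\|^+\leq\|F\|\,\|G\| .
\end{equation}
Thus a product absorbs the small divisor, and every term on the right of \eqref{conj} is a product.

Let $x_m=\sum_{2\leq\ell\leq m}\rho^\ell\eta_\ell^{-1}|f^\ell|_{r^*}$, so that $x_1=0$. Fix $m\geq2$, put $\xi=\rho+x_{m-1}$, and replace $f$ by $f^2+\dots+f^{m-1}$ on the right of \eqref{conj}. Each component of $w$ then has norm at most $\xi$. By the Cauchy estimates there is $R$, independent of $m$ and $\rho$, with two properties. The coefficients of $w^\alpha$ in $\phi^h_{kj}$ and $\phi^v_{kj}$ are bounded by $R^{|\alpha|}$ on $X_{kj}$, and
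\[
\bigl\|\tfrac1{\beta!}(\partial_z^\beta f_k)(\varphi_{kj}(z),t_{kj}y)\bigr\|\leq R^{|\beta|}\xi .
\]
If $\xi$ is at most a constant $\xi_0>0$, we may sum the geometric series. By \eqref{gain} we get $\|\phi^h_{kj}(z,w)\|\leq A\xi$, and the right side of \eqref{conj} has $\|\cdot\|^+$-norm at most $A\xi^2$.

Every point of $U_k^{r^*}\cap U_j^{r^*}$ lies in some $U_i^{r_*}$, and there $(\delta f)_{kj}=(\delta f)_{ij}-(\delta f)_{ik}$. Hence $|\delta f^\ell|_{r^*}\leq2\sum_{k,j}\sup_{X_{kj}}|(\delta f^\ell)_{kj}|$. With \eqref{minimal}, this yields
\[
x_m\leq A_1(\rho+x_{m-1})^2\qquad\text{whenever }\rho+x_{m-1}\leq\xi_0,
\]
where $A_1$ is independent of $m$ and $\rho$. Choose $\rho$ with $2\rho\leq\xi_0$ and $4A_1\rho\leq1$. By induction $x_m\leq\rho$ for all $m$, so $|f^m|_{r^*}\leq\rho L_0(L/\rho)^m$. The $f_j$ therefore converge, and so do the $y_j$ by the implicit function theorem. This proves Theorem~\ref{T:vert}.\qed

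\section{The full linearization with a unitary normal bundle}\label{S:unit}

A unitary bundle is flat, and $K(E)$ is an admissible value of $D(E)$. So Theorem~\ref{T:unit} follows from Theorem~\ref{T:main} and the next lemma. The series \eqref{bruno} also governs the nearly subadditive sequences of de Bruijn and Erd\H os \cite{BE52}.

\begin{lemma}\label{L:compare}
The majorant condition implies the Bruno condition.
\end{lemma}

\begin{proof}
Put $h_m=\log\eta_m$ and $\kappa_m=\log K_m\geq0$. Then $h_{a+b}\geq h_a+h_b+\kappa_{a+b}$, and $0\leq h_m\leq\Lambda m$ for some $\Lambda$. For $m\geq2$ define $H_m$ and $q_m$ by
\[
H_m=h_1+\dots+h_{m-1}=m(m-1)q_m .
\]
The sequence $q_m$ is bounded. Averaging $h_m\geq h_a+h_{m-a}+\kappa_m$ over $0<a<m$ gives $h_m\geq2mq_m+\kappa_m$. Hence
\begin{align*}
H_{m+1}&=H_m+h_m\geq m(m+1)q_m,\\
H_{2m}&\geq2H_m+mh_m\geq2m(2m-1)q_m+m\kappa_m ,
\end{align*}
where the second line uses $h_{m+a}\geq h_m+h_a$. Thus $q_m$ is nondecreasing and $\kappa_m\leq4m(q_{2m}-q_m)$. It follows that
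\[
\mu_\nu:=\max_{2^\nu\leq m\leq2^{\nu+1}}\kappa_m\leq2^{\nu+3}(q_{2^{\nu+2}}-q_{2^\nu}),
\]
and $\sum2^{-\nu}\mu_\nu<\infty$ by telescoping. Since $\max_{m\leq2^\nu}\kappa_m\leq\mu_1+\dots+\mu_\nu$, the series \eqref{bruno} is at most $2\sum2^{-\nu}\mu_\nu$.
\end{proof}

The converse fails: $K_m=m$ satisfies \eqref{bruno}, but gives $\eta_m\geq m!$.

\section{The full linearization}\label{S:full}

\subsection{Domains and the linear estimate}
For $r_*\leq r\leq r^*$ define open subsets of $N$ by
\[
V_j^r=\{|z_j|<r,\ |v_j|<r\},\qquad
W_j^r=\pi^{-1}(U_j^r)\cap\bigcup_iV_i^r,\qquad
W_{kj}^r=W_k^r\cap W_j^r .
\]
Fix a Hermitian metric on the manifold $N$. Since $W_j^{r^*}$ is relatively compact in $N|_{U_j}$, there is $c>0$ for which the following hold whenever $r_*\leq r-\e<r\leq r^*$.
\begin{itemize}
\item[(W1)] The points at distance at most $c$ from $W_j^{r^*}$ form a compact subset of $N|_{U_j}$. On it, the metric and the distance are comparable to the Euclidean ones in the coordinates $(z_j,v_j)$.
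\item[(W2)] If $x\in W_j^{r-\e}$ and $\dist(x,x')\leq c\e$, then $x'\in W_j^r$.
\item[(W3)] If $x\in W_j^{r-\e}$ and $|\zeta|\leq e^\e$, then $\lambda_\zeta x\in W_j^r$.
\end{itemize}
Indeed, (W2) holds for small $c$ because the coordinates are Lipschitz on the compact sets in (W1). Property (W3) holds because $(r-\e)e^\e\leq r$ for $r\leq1$.

Cochains in $\cT_\ell$ consist of vector fields on $N$. For $E=TC$ or $N$, cochains in $E\otimes S^\ell N^*$ consist of sections of $\pi^*E$ which are homogeneous of degree $\ell$. In both cases $\|\cdot\|_r$ now denotes the largest sup-norm of the components over the sets $W_j^r$ or $W_{kj}^r$, for fixed metrics.

\begin{lemma}\label{L:linear}
Under the hypotheses of Theorem~\ref{T:main}, there are $\sigma\geq0$ and a sequence $(B_\ell)_{\ell\geq2}$ satisfying the Bruno condition with the following property.
\begin{itemize}
\item[(D)] For $\ell\geq2$, $r_*\leq r-\e<r\leq r^*$ and $a\in C^0(\cU^r,\cT_\ell)$, there is $s\in H^0(C,\cT_\ell)$ such that $\|a-s\|_{r-\e}\leq B_\ell\,\e^{-\sigma}\|\delta a\|_r$.
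\end{itemize}
\end{lemma}

\begin{proof}
Let $u\in C^0(\cU^r,E\otimes S^\ell N^*)$, with $E=TC$ or $N$. Subtract a global section so that the second bound in \eqref{bounds} holds with $r'=r-\e$ and $s'=0$. The norm \eqref{fischer} is $\binom{\ell+d-1}{d-1}^{1/2}$ times the $L^2$ mean on the unit sphere, so it is at most $A\ell^d$ times the maximum on that sphere. Since $V_j^r\cap\pi^{-1}(U_k^r)\subset W_{kj}^r$, we obtain
\begin{equation}\label{onV}
\sup_{V_j^{r-\e}}|u_j|\leq Ar^\ell|u|_{r-\e}\leq A\ell^dD_\ell\,\e^{-\tau}\|\delta u\|_r .
\end{equation}
A point of $W_j^{r-\e}$ lies in some $V_i^{r-\e}$, and there $u_j=u_i+(\delta u)_{ij}$. Hence
\begin{equation}\label{onW}
\|u\|_{r-\e}\leq A\ell^dD_\ell\,\e^{-\tau}\|\delta u\|_r .
\end{equation}

Now let $a$ be as in (D), and put $b=d\pi(a)$. Every global section of $TC\otimes S^\ell N^*$ lifts to $\cT_\ell$: either it is zero, or $N$ is flat and we take its horizontal lift. So by \eqref{onW}, after subtracting a global section from $a$, we have
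\[
\|b\|_{r-\e/2}\leq A\ell^dD_\ell\,\e^{-\tau}\|\delta a\|_r .
\]
Let $\tilde b_j=b_j\partial_{z_j}$ be the lift of $b_j$ in the $j$th chart. Then $\|\tilde b\|_{r-\e/2}\leq A\|b\|_{r-\e/2}$. By \eqref{exact}, $a-\tilde b$ is a cochain in $N\otimes S^{\ell+1}N^*$, and
\[
\|\delta(a-\tilde b)\|_{r-\e/2}\leq\|\delta a\|_r+A\|b\|_{r-\e/2}.
\]
Apply \eqref{onW} to $a-\tilde b$, between the radii $r-\e/2$ and $r-\e$. This gives (D) with $\sigma=2\tau$ and $B_\ell=A\ell^{2d}D_\ell D_{\ell+1}$, a sequence which satisfies \eqref{bruno}.
\end{proof}

\begin{rem}\label{norms}
Several norms are used in \cite{GS}, and the proof covers each of them. A Donin bound in the sup-norms of $V_j^r$ and $V_k^r\cap V_j^r$ bounds the left side of \eqref{onV} directly. For the maximum of the monomial coefficients, define $V_j^r$ with a polydisc in $v_j$. For $L^2$ norms on the base, the mean value inequality gives sup-norm bounds with $\tau+n$ in place of $\tau$.

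Theorem~\ref{T:vert} also holds with $L^2$ norms on the base. There the mean value inequality and $u_j=u_i+(\delta u)_{ij}$ give \eqref{minimal} with $AK_m$ in place of $K_m$. This multiplies $\eta_m$ by at most $A^{m-1}$.
\end{rem}

By Lemmas~\ref{L:formal} and~\ref{L:linear}, Theorem~\ref{T:main} follows from the next statement, which involves neither flatness nor the vanishing of any cohomology group.

\begin{thm}\label{T:general}
Assume {\rm(D)} with a sequence $(B_\ell)$ satisfying the Bruno condition. Then for every formal equivalence $\Psi$ and every $q\geq1$, there is a full linearization having the same $q$-jet as $\Psi$ along $C$.
\end{thm}

\subsection{Doubling the order}

\begin{defn}
An \emph{$(m,r)$-system} consists of a formal equivalence $\Psi$ and holomorphic maps $\psi_j\colon W_j^r\to M$ such that:
\begin{itemize}
\item[(i)] $\Psi^{-1}\psi_j\in\cG_m$ along $U_j^r$;
\item[(ii)] the germ $g_{kj}=\psi_k^{-1}\psi_j$ along $U_k^r\cap U_j^r$ extends to a holomorphic map $W_{kj}^r\to N$ which moves no point by more than $c$.
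\end{itemize}
\end{defn}

Put $B(m)=\max_{\ell\leq m}B_\ell$ and
\begin{equation}\label{eps}
\e_m=\frac1m\log\bigl(A_0m^{\sigma+2}B(2m)\bigr),
\end{equation}
where $A_0\geq e$ is a constant fixed in the next proof. The Bruno condition gives $\sum_\nu\e_{2^\nu}<\infty$.

\begin{lemma}\label{L:double}
Let $(\Psi,\psi_j)$ be an $(m,r)$-system with $m\geq2$, and suppose that $r'=r-5\e_m\geq r_*$. Then there is a $(2m,r')$-system $(\Psi',\psi'_j)$ such that $\psi_j'(W_j^{r'})\subset\psi_j(W_j^r)$ and $\psi_j'$ has the same $(m-1)$-jet as $\psi_j$ along $U_j^{r'}$.
\end{lemma}

\begin{proof}
Write $\e=\e_m$. Let $a_j=[\Psi^{-1}\psi_j]_m=\sum_{m\leq\ell<2m}a_j^\ell$, with $a^\ell\in C^0(\cU^r,\cT_\ell)$. By Lemma~\ref{L:hom}, $g_{kj}\in\cG_m$ and $[g_{kj}]_m=(\delta a)_{kj}$.

By (ii) and (W1), the function $h=g_{kj}-\id$, taken in the coordinates $(z_j,v_j)$, is bounded by $A$ on $W_{kj}^r$. It is $O(|v_j|^m)$, and the components of $(\delta a^\ell)_{kj}$ are among its homogeneous parts of degrees $\ell$ and $\ell+1$. For $x\in W_{kj}^{r-\e}$, apply the Schwarz lemma and the Cauchy estimates to $\zeta\mapsto h(\lambda_\zeta x)$ on the disc $|\zeta|\leq e^\e$, as (W3) allows. We get
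\begin{equation}\label{small1}
\dist(g_{kj}(x),x)\leq Ae^{-m\e},\qquad\|\delta a^\ell\|_{r-\e}\leq Ae^{-m\e}.
\end{equation}
Apply (D) to each $a^\ell$ and add up. This gives $s\in\bigoplus_{m\leq\ell<2m}H^0(C,\cT_\ell)$ such that the fields $u_j=a_j-s$ satisfy
\begin{equation}\label{small2}
\|u\|_{r-2\e}\leq AmB(2m)\e^{-\sigma}e^{-m\e}.
\end{equation}
By \eqref{eps} we have $\e\geq1/m$, and the right sides of \eqref{small1} and \eqref{small2} are at most $A/(A_0m)$. We fix $A_0\geq A/c$; then they are at most $c\e$.

By (W1) and (W2), the time-one flows $\exp(\pm u_j)$ are therefore defined on $W_j^{r-3\e}$ and move points by at most $c\e$. Set
\[
\psi_j'=\psi_j\exp(-u_j),\qquad\Psi'=\Psi\exp(s).
\]
The transition maps of the $\psi'_j$ are $\exp(u_k)\,g_{kj}\exp(-u_j)$. Each of the three factors is defined on $W_{kj}^{r-3\e}$ and moves points by at most $c\e$. By (W2), the composite is defined on $W_{kj}^{r-5\e}$, and it moves points by at most $3c\e\leq c$. This is (ii). By Lemma~\ref{L:hom},
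\[
[\Psi'^{-1}\psi_j']_m=-s+a_j-u_j=0,
\]
so $\Psi'^{-1}\psi_j'\in\cG_{2m}$. This is (i). The last two assertions hold because $\exp(-u_j)$ belongs to $\cG_m$ and maps $W_j^{r'}$ into $W_j^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:general}}
Choose a power of two $m>q$ such that
\[
5(\e_m+\e_{2m}+\e_{4m}+\cdots)\leq r^*-r_* .
\]
Write $\Psi$ in the $j$th charts of $N$ and $M$, and let $\psi_j$ be its truncation at degree $m$ in $v_j$. Then $\Psi^{-1}\psi_j\in\cG_m$, and $g_{kj}=\psi_k^{-1}\psi_j$ is holomorphic near the closure of $U_k^{r^*}\cap U_j^{r^*}$. Since $g_{kj}\in\cG_1$, the maps $\lambda_\zeta^{-1}g_{kj}\lambda_\zeta$ tend to the identity uniformly on $W_{kj}^{r^*}$ as $\zeta\to0$. Fix a small $\zeta>0$. Then $(\Psi\lambda_\zeta,\psi_j\lambda_\zeta)$ is an $(m,r^*)$-system, and $\psi_j\lambda_\zeta(W_j^{r^*})$ lies in a compact subset of $M_j$.

Repeated use of Lemma~\ref{L:double} gives $(2^\nu m,r_\nu)$-systems, with $r_\nu\geq r_*$, for all $\nu$. Their maps $\psi_j^{(\nu)}$ send $W_j^{r_*}$ into the same compact subset of $M_j$. By Montel's theorem, they converge along a subsequence to holomorphic maps $\psi_j^\infty\colon W_j^{r_*}\to M$.

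By (i), $\psi_j^{(\nu)}$ and $\psi_k^{(\nu)}$ have the same $(2^\nu m-1)$-jet along $U_k^{r_*}\cap U_j^{r_*}$. Thus $\psi_j^\infty$ and $\psi_k^\infty$ have the same Taylor series there. They agree on $W_{kj}^{r_*}$, which is a union of discs centered on $C$. So they define a holomorphic map $\psi$ on a neighborhood of $C$ in $N$.

The map $\psi\lambda_\zeta^{-1}$ has the same $(m-1)$-jet as $\Psi$. In particular it is the identity on $C$ and has invertible differential along $C$. Since $C$ is compact, it is biholomorphic near $C$. This proves Theorem~\ref{T:general}, and with it Theorems~\ref{T:main} and~\ref{T:unit}.\qed

\appendix
\section{Bounds for solutions of cohomological equations}

We prove Proposition~\ref{KD}; it suffices to find $K(E)$. The compactness argument which Kodaira and Spencer \cite{KS59} used for line bundles works in any rank and uniformly in $r$.

Choose compact sets $X_i\subset U_i^{r_*}$ which cover $C$. From $u_j=u_i+(\delta u)_{ij}$ we get
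\begin{equation}\label{compact}
|u|_r\leq A_E\Bigl(\max_i\sup_{X_i}|u_i|+|\delta u|_r\Bigr),\qquad r_*\leq r\leq r^*,
\end{equation}
where $A_E$ accounts for the changes of frame of $E$. In particular $|u|_r$ is finite when $|\delta u|_r$ is.

Suppose that no $K(E)$ exists. After scaling and subtracting global sections, we find radii $r_\nu$ and cochains $u^\nu\in C^0(\cU^{r_\nu},E)$ with
\[
\inf_{s\in H^0(C,E)}|u^\nu-s|_{r_\nu}=1,\qquad|u^\nu|_{r_\nu}\leq2,\qquad|\delta u^\nu|_{r_\nu}\to0 .
\]
By Montel's theorem, a subsequence converges locally uniformly on each $U_i^{r_*}$. The limit has zero coboundary, so it is a global section $s$. Applying \eqref{compact} to $u^\nu-s$ gives $|u^\nu-s|_{r_\nu}\to0$ along this subsequence, a contradiction.\qed

\end{document}
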